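# A short proof that complements of hulls in the Brownian plane are infinite Brownian disks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Gall and Riera proved that the complement of a hull in the Brownian plane, with its intrinsic metric, is an infinite-volume Brownian disk given its perimeter. We give a short proof that applies Mecke's formula twice, each time to the subtree containing the minimal label. It needs no conditioning on the perimeter or the height, and no special functions. The law of the perimeter and the spine representation of the infinite disk, on which the original proof rests, become consequences.

## 1. Introduction

Let $\mathcal P$ be the Brownian plane and $B_r$ the closed ball of radius $r$ about its root. The unbounded component $C_r$ of $\mathcal P\setminus B_r$ is the complement of the *hull* of radius $r$. The perimeter of the hull is the limit in probability [5, Prop. 1.1]
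$$Z_r=\lim_{\varepsilon\to0}\varepsilon^{-2}\,\mathrm{Vol}(C_r\cap B_{r+\varepsilon}).$$
Write $\mathbb D_z^\infty$ for the infinite-volume Brownian disk of perimeter $z$. All definitions are recalled in Section 2.

**Theorem 1** (Le Gall–Riera [11, Thm. 29 and Prop. 38]). *Fix $r>0$. Almost surely, the intrinsic metric of $C_r$ has a unique continuous extension to $\overline{C_r}$, and this extension is a metric. Let $\mathcal C_r$ be the resulting space, with the restricted volume measure, pointed at the last point of the spine at distance $r$ from the root. For every measurable $F\ge0$,*
$$\mathbb E[F(Z_r,\mathcal C_r)]=\sqrt{\frac{27}{2\pi}}\;r^{-3}\int_0^\infty z^{1/2}e^{-3z/2r^2}\,\mathbb E[F(z,\mathbb D_z^\infty)]\,dz. \tag{1}$$
*Thus, given $Z_r=z$, the space $\mathcal C_r$ is an infinite-volume Brownian disk of perimeter $z$.*

The infinite disk has two definitions: that of Baur, Miermont and Ray [3], and that of [11] through a law $\Theta_z$ on labelled trees. We prove the theorem for the first and deduce it for the second in Section 7.

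**Previous work.** The only proof I know is the one in [11]. Later work such as [12, 13] refers to it. Analogues for the Brownian sphere are due to Le Gall [8, Thm. 3], [10, Thm. 9].

The proof in [11] first constructs $\Theta_z$. It then builds finite disks of every prescribed perimeter and height, couples them with the space coded by $\Theta_z$, and finally compares that space with the one in [3].

**What is new.** We work with one identity that is integrated over both perimeter and height (Proposition 3), and pass to the limit in it. This removes the following parts of the original proof:

- the Palm decomposition, the Laplace inversions and the explicit densities [11, Props. 2–3 and Appendix];
- the construction and comparison of conditional laws, and the choice of versions defined for every perimeter and height [11, §§3.2–3.4];
- the use of the law of $Z_r$, and of the description in [8] of identified boundary points, as inputs.

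No result proved in [11] is used, nor are the sphere analogues. The results on Brownian geometry that we quote are all inputs to [11] as well.

Several ideas are borrowed. Relating the snake pruned above its minimum to the snake pruned at a fixed level comes from [8] and [10, §2.4]. The comparison of metrics in Lemma 4 follows [11, Lemmas 20 and 30], and the coupling at the end of Lemma 5 follows [11, Prop. 39]. These steps are proved here in full. The other results of [11], on the half-plane, on horohulls and on the conditional independence of the hull, are not treated.

## 2. Definitions and quoted results

### Labels and chains

Each space below is built from an $\mathbb R$-tree, or from a circle with $\mathbb R$-trees grafted on it. This object carries a continuous label function $\ell$ and a *contour* $p$, the continuous surjection that goes once around it. The contour is indexed by a circle in the compact case, and by $\mathbb R$ when there is an infinite spine. Volume is the image of Lebesgue measure under $p$.

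An *arc* is a closed arc of the indexing circle. When the index set is $\mathbb R$, it is a set $[s,t]$ or $[t,\infty)\cup(-\infty,s]$ with $s\le t$. An arc $J$ with ends $s,t$ *joins* $p(s)$ and $p(t)$. Its *level* is $\inf_J\ell\circ p$, and its *cost* is
$$\ell(p(s))+\ell(p(t))-2\inf_J\ell\circ p .$$
A *chain* is a finite sequence of points, called nodes, together with arcs joining consecutive nodes. Let $D(u,v)$ be the infimum of the total costs of chains from $u$ to $v$. This is the usual continuous pseudo-metric of Brownian geometry. The definition gives at once:

> $(\ast)$ In a chain of cost less than $c$ starting at $u$, all nodes have label less than $\ell(u)+c$, and all arcs have level greater than $\ell(u)-c$.

*Scaling by $\lambda$* multiplies labels and $D$ by $\lambda$, tree lengths by $\lambda^2$, and volumes by $\lambda^4$.

Pointed measured metric spaces carry the local Gromov–Hausdorff–Prokhorov topology [2]. A function is *local* if it is a bounded measurable function of the closed ball of some fixed radius about the base point. Local functions determine laws.

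### The plane and the disks

Let $\mathbb N_x$ be the Brownian snake excursion measure. It is the measure on trees coded by an Itô excursion, with Brownian labels started from $x$ at the root. The minimal label is attained at a unique point, and in the standard normalisation
$$\mathbb N_x(\min\ell<x-a)=\frac{3}{2a^2}. \tag{2}$$
Scaling by $\lambda$ maps $\mathbb N_x$ to $\lambda^2\mathbb N_{\lambda x}$.

The *spine tree over a path $Y$ with floor $b\ge-\infty$* is a segment or half-line labelled by $Y$, with trees grafted on its two sides. The grafted trees form two independent Poisson processes of intensity $2\,dt\,\mathbb N_{Y_t}(d\omega;\ \min\ell>b)$.

**The plane.** Let $\mathcal T$ be the spine tree with floor $0$ over a nine-dimensional Bessel process started at $0$. Its law is scale invariant. The Brownian plane is $\mathcal P=\mathcal T/\{D=0\}$ [5, Thm. 3.4], and $\Pi$ denotes the projection.

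Let $o_a$ be the last spine point with label $a$. Let $\mathcal T_a$ be the compact part of $\mathcal T$ cut off at $o_a$, and root it at $o_a$. Let $\omega^a$ be $\mathcal T_a$ with $a$ subtracted from its labels. Finally, let $\omega^\infty$ be the spine tree with floor $-\infty$ over a Brownian motion started at $0$.

**The finite disk** [4]. Label the circle $\mathbb R/z\mathbb Z$ by $\beta$, which is $\sqrt3$ times a Brownian bridge from $0$ to $0$ of duration $z$. Take an independent Poisson process $(t_i,\omega_i)$ of intensity $2\,dt\,\mathbb N_0(d\omega)$. Graft each $\omega_i$ at $t_i$, adding $\beta_{t_i}$ to its labels, and call the result $\mathcal F$.

Put $\mathbb D_z=\mathcal F/\{D=0\}$, with base point $0$. Its boundary is the image of the circle. The minimal label is attained at a unique point $v_*$, which lies in one of the trees. The *height*
$$H_z=\min\beta-\min\ell$$
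is the distance from $v_*$ to the boundary.

**The infinite disk.** For a tree $\omega$ with root label $0$, construct $\mathbb D_z[\omega]$ in the same way, after also grafting $\omega$ at an independent uniform point $U$ of the circle. Then $\mathbb D_z^\infty=\mathbb D_z[\omega^\infty]$, with $\omega^\infty$ independent of $(\mathcal F,U)$. This is the definition of [3], in the corrected form given in [11, §6]. Scaling by $\lambda$ maps the law of $\mathbb D_z^\infty$ to that of $\mathbb D^\infty_{\lambda^2z}$.

### Pruned trees

Suppose the root of $\omega$ has label greater than $y$. The *pruned tree* $\mathrm{pr}_y\,\omega$ is the closure of the component of $\{\ell>y\}$ containing the root, with $y$ subtracted from its labels. Its contour is obtained by collapsing the time interval spent in each removed subtree.

Let $\tau$ be a tree with nonnegative labels whose points of label $0$ are leaves. A chain is *positive* if all its arcs have positive level. For points $u,v$ of positive label, let $\Delta(u,v)$ be the infimum of the costs of positive chains from $u$ to $v$.

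Call $\tau$ *good* if $\Delta$ extends to a continuous real function on $\tau\times\tau$. In that case put $X(\tau)=\tau/\{\Delta=0\}$, and write $X(\tau,u)$ for this space pointed at $u$. When the weak limit exists, put
$$\nu_\tau=\lim_{\varepsilon\to0}\varepsilon^{-2}\,\mathrm{Vol}|_{\{\ell<\varepsilon\}},\qquad Z(\tau)=\nu_\tau(\tau).$$

### Quoted results

**(I) The coding of the plane** [5, Lemma 3.3, §3.2 and formula (16)]. Almost surely:

- $\ell(p(s))\to\infty$ as $|s|\to\infty$, and labels are distances to the root;
- $D(u,v)=0$ only if an arc of cost $0$ joins $u$ and $v$;
- $C_r=\Pi(O)$, where $O$ is the component of $\{\ell>r\}$ in $\mathcal T$ containing the spine beyond $o_r$.

**(II) Decomposition at the minimum** [6, Thms. 5–6], [5, Thm. 2.1]. We have
$$\mathbb N_0=\int_0^\infty 3a^{-3}\,\mathrm{Law}(\omega^a)\,da .$$
Seen from its root, $\omega^a$ is the spine tree with floor $-a$ over the diffusion $dV=dW-3(a+V)^{-1}dt$, started at $0$ and stopped at $-a$. Here $W$ is a Brownian motion.

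**(III) The special Markov property** [7, Appendix], [8, Prop. 34]. Let $x>0$ and $\tau=\mathrm{pr}_0\,\omega$. Under $\mathbb N_x$ the measure $\nu_\tau$ exists. Given $\tau$, the removed subtrees and their points of attachment form a Poisson process of intensity $\nu_\tau(du)\,\mathbb N_0(d\omega')$.

In [7] the subtrees are indexed by exit local time, which is the distribution function of $\nu_\tau$ along the contour. This index determines the point of attachment, because the Poisson points avoid the countably many values at which that function is flat.

**(IV) The snake construction of the finite disk** [8, Thm. 1], [1, Thm. 28 and Prop. 33]. There are laws $\mathbb N^{*,z}$ on good trees under which $X(\tau)$ has the law $\mathbb F_z$ of the free unpointed Brownian disk of perimeter $z$, and labels are distances to its boundary. Let $\tau^{[v]}$ denote $\tau$ re-rooted at $v$. For measurable $G\ge0$,
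$$\int_0^\infty dx\,\mathbb N_x\big(Z(\mathrm{pr}_0\,\omega)\,G(\mathrm{pr}_0\,\omega)\big)=\sqrt{\frac3{8\pi}}\int_0^\infty \frac{dz}{z^{5/2}}\;\mathbb N^{*,z}\Big(\int\mathrm{Vol}(dv)\,G(\tau^{[v]})\Big).$$

**(V) The marked points of the finite disk** [9, Thm. 9 and formula (42)]. In $\mathbb D_z$, the boundary measure $\nu=\lim\varepsilon^{-2}\mathrm{Vol}|_{\{d(\cdot,\partial)<\varepsilon\}}$ exists and is the image of Lebesgue measure on the circle. In particular it has mass $z$. The disk marked at $v_*$ has law $z^{-2}\,\mathbb F_z(d\mathbb D)\,\mathrm{Vol}(dv)$.

Up to a shift of the labels, the law of $\mathcal F$ is invariant under rotations of the circle. Hence, for $\Phi\ge0$,
$$\mathbb F_z\Big(\iint\mathrm{Vol}(dv)\,\nu(du)\,\Phi(\mathbb D,v,u)\Big)=z^3\,\mathbb E[\Phi(\mathbb D_z,v_*,0)]. \tag{3}$$

We also use Mecke's formula. For a Poisson process $N$ of intensity $\mu$ and $g\ge0$, it reads
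$$\mathbb E\sum_{a\in N}g(a,N\setminus\{a\})=\int\mu(da)\,\mathbb E\,g(a,N).$$

## 3. An exact identity at finite height

For $x>0$ put $\tau_x=\mathrm{pr}_r\,\mathcal T_{r+x}$. Its root has label $x$, and $o_r$ is a leaf of label $0$. Define a measure on marked trees, which does not involve $r$, by
$$\mathbf P_x(G)=\mathbb N_x\Big(\int\nu_\tau(du)\,G(\tau,u)\Big),\qquad \tau=\mathrm{pr}_0\,\omega .$$

**Lemma 2.** *For all $x,r>0$ with $r/x$ outside a fixed Lebesgue-null set,*
$$\mathrm{Law}(\tau_x,o_r)=\Big(\frac{r+x}{r}\Big)^3e^{-3Z/2r^2}\,\mathbf P_x. \tag{4}$$

*Proof.* Work under $\mathbb N_x$ on the event $\{\min\ell<0\}$. Let $u_*$ be the first point of label $0$ on the segment from the root to the minimum. We compute the law of $(-\min\ell,\ \mathrm{pr}_0\,\omega,\ u_*)$ in two ways.

By (II), when $\min\ell=-r$ the tree is $\mathcal T_{r+x}$ with labels lowered by $r$, and $u_*=o_r$. So the law is
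$$3(r+x)^{-3}\,dr\;\mathrm{Law}(\tau_x,o_r).$$

On the other hand, $u_*$ is the point of attachment of the deepest removed subtree. By (III) and (2), subtrees of depth $r$ attached at $u$ have intensity $3r^{-3}dr\,\nu_\tau(du)$. The probability that no subtree is deeper than $r$ is $e^{-3Z/2r^2}$. By Mecke's formula the law is therefore
$$3r^{-3}\,dr\;e^{-3Z/2r^2}\,\mathbf P_x .$$

This proves (4) for $x=1$ and almost every $r$. Scaling by $\lambda$ turns (4) for $(x,r)$ into (4) for $(\lambda x,\lambda r)$. ∎

**Proposition 3.** *Fix $r>0$. For almost every $x$, the tree $\tau_x$ is almost surely good. For $n\ge0$ and measurable $F\ge0$,*
$$\int_n^\infty\frac{dx}{(r+x)^3}\,\mathbb E\big[F\big(Z(\tau_x),X(\tau_x,o_r)\big)\big]=\sqrt{\frac3{8\pi}}\;r^{-3}\int_0^\infty \frac{e^{-3z/2r^2}}{\sqrt z}\;\mathbb E[F(z,\mathbb D_z);\,H_z>n]\,dz. \tag{5}$$

*Proof.* Goodness does not depend on the root. Apply (IV) to the indicator that the tree is not good. It shows that $\mathbf P_x$ is carried by good trees for almost every $x$, and (4) gives the first claim.

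Next apply (IV) to
$$G(\tau)=\mathbf 1_{\{\ell(\text{root})>n\}}\,\frac1{Z(\tau)}\int\nu_\tau(du)\,F\big(Z(\tau),X(\tau,u)\big),$$
with $G=0$ when $Z(\tau)=0$. On the right side of (IV), labels are distances to the boundary. So $\nu_\tau$ projects to $\nu$, and $Z(\tau)=z$. Formula (3) then gives
$$\int_n^\infty dx\,\mathbf P_x\big(F(Z,X)\big)=\sqrt{\frac3{8\pi}}\int_0^\infty z^{-5/2}\cdot z^{-1}\cdot z^3\;\mathbb E[F(z,\mathbb D_z);\,H_z>n]\,dz .$$
Replace $F$ by $r^{-3}e^{-3z/2r^2}F$ and use (4). ∎

We will multiply (5) by $2n^2$ and let $n\to\infty$. The next two sections treat its two sides.

## 4. The left side: the metric of the hull complement

Let $\tau_\infty=\bigcup_x\tau_x$. This is the closure of $O$, with labels lowered by $r$.

**Lemma 4.** *The following hold almost surely.*

*(a) The tree $\tau_\infty$ is good. For each $R$ and almost every sufficiently large $x$, we have $Z(\tau_x)=Z(\tau_\infty)$, and $X(\tau_x,o_r)$ and $X(\tau_\infty,o_r)$ have the same ball of radius $R$.*

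*(b) The map $\Pi$ induces a volume-preserving homeomorphism from $X(\tau_\infty)$ onto $\overline{C_r}$. On $C_r$ it carries $\Delta$ to the intrinsic metric. Moreover $Z(\tau_\infty)=Z_r$.*

*Proof.* Throughout, lower all labels of $\mathcal T$ by $r$. This does not change costs.

**(a)** The tree $\tau_x$ is obtained from $\tau_\infty$ by collapsing the part beyond $o_{r+x}$ to that point. Let $M_x$ be the minimal label on this part, including $o_{r+x}$. By (I), $M_x\to\infty$.

Fix $K$ and suppose $M_x\ge2K$. In either tree, consider a chain of cost less than $K$ starting from a point of label less than $K$. By $(\ast)$ its nodes have labels less than $2K$, so they lie outside the collapsed part. Each of its arcs either avoids that part or covers it entirely. In the second case the part does not affect the level, since the ends of the arc have smaller labels.

These chains therefore correspond in the two trees, with the same levels and costs. Writing $\Delta_x$ for the pseudo-metric of $\tau_x$, we get
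$$\Delta\wedge K=\Delta_x\wedge K\quad\text{on }\{0<\ell<K\}^2. \tag{6}$$

By Proposition 3 and Fubini's theorem, almost surely $\tau_x$ is good for almost every $x$. So $\Delta\wedge K$ extends continuously to $\{\ell<K\}^2$ for every $K$. Thus $\Delta$ extends to a continuous $[0,\infty]$-valued pseudo-metric on $\tau_\infty$. It is finite because $\tau_\infty$ is connected.

By continuity, (6) holds on $\{\ell<K\}^2$. The set $\{\ell<K\}$ and its volume measure are the same in both trees, so $Z(\tau_x)=Z(\tau_\infty)$. If $K>2R$, this set contains both balls of radius $R$, and distances within them are less than $K$. So the balls agree.

**(b)** *Local equality of the metrics.* The image of an arc of $\mathcal T$ is either connected, or the union of two connected sets that both contain the far end of the spine. So an arc of positive level whose image meets $O$ stays in $O$. Pruning only collapses time intervals to points of label $0$.

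It follows that the positive chains of $\tau_\infty$ are exactly the positive chains of $\mathcal T$ that start in $O$. Hence $D\le\Delta$ on $\tau_\infty$, and $(\ast)$ gives
$$u\in O,\ v\in\mathcal T,\ D(u,v)<\ell(u)\quad\Longrightarrow\quad v\in O\ \text{ and }\ \Delta(u,v)=D(u,v). \tag{7}$$

*The intrinsic metric.* Along a path in $C_r$, labels are bounded below by some $\delta>0$. Subdivide the path into steps of $D$-distance less than $\delta$ and apply (7). This shows that its length is at least the $\Delta$-distance between its ends.

Conversely, let $J$ be an arc in $O$ with ends $s,t$ and level $m>0$. The level is attained, by (I). For $m\le y\le\ell(p(s))$, let $s_y$ be the first time with label $y$ when $J$ is run from $s$. The subarc between $s_y$ and $s_{y'}$ costs $|y-y'|$, so $y\mapsto\Pi(p(s_y))$ is a 1-Lipschitz path in $C_r$.

Define $t_y$ in the same way from $t$. The two paths meet at $y=m$, because the subarc between $s_m$ and $t_m$ costs $0$. Together they join the ends of $J$ inside $C_r$, with length at most the cost of $J$. Concatenating along chains shows that $\Delta$ is the intrinsic metric.

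*The boundary.* Only countably many numbers are local minimum values of $\ell\circ p$, or have a level set of positive volume. By scale invariance, the probability that the original label $r$ is such a number does not depend on $r$. By Fubini's theorem it is therefore zero.

Let $u\ne v$ in $\tau_\infty$ satisfy $D(u,v)=0$. We claim that $\Delta(u,v)=0$. If $\ell(u)>0$, this is (7). Otherwise, by (I), $u$ and $v$ are joined by an arc $J$ of $\mathcal T$ of level $0$. Since $0$ is not a local minimum value, labels are positive in the interior of $J$.

The image of this interior meets $O$. Indeed, it contains the open segment between $u$ and $v$ if $J$ is bounded, and the far end of the spine otherwise. Shortening $J$ slightly at both ends thus gives positive arcs in $O$, whose ends tend to $u$ and $v$ and whose costs tend to $0$. The claim follows from the continuity of $\Delta$.

Hence $\Pi$ induces a continuous injection $X(\tau_\infty)\to\mathcal P$. It is proper, because the sets $\{\ell\le K\}$ are compact. So it is a homeomorphism onto a closed set, in which $\Pi(O)=C_r$ is dense.

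Finally, $\Pi^{-1}(C_r)=O$ by (7), and $\{\ell=0\}$ has zero volume. So volumes are preserved, and the definitions of $Z(\tau_\infty)$ and $Z_r$ agree. ∎

## 5. The right side: disks of large height

**Lemma 5.** *For all $z,n>0$ we have $n^2\,\mathbb P(H_z>n)\le3z$. For every local function $F$,*
$$\lim_{n\to\infty}n^2\,\mathbb E[F(\mathbb D_z);\,H_z>n]=3z\,\mathbb E[F(\mathbb D_z^\infty)].$$

*Proof.* Take the trees $\omega^a$ independent of $(\mathcal F,U)$, and put $\xi=\beta_U-\min\beta\ge0$. When $\omega^a$ is grafted at $U$, its minimal label becomes $\min\beta-h$, where $h=a-\xi$. It contains the overall minimum exactly when $h>H_z$, and the new height is then $h$.

Apply Mecke's formula to the tree containing the minimum. By (II), for every bounded measurable $F$,
$$\mathbb E[F(\mathbb D_z);\,H_z>n]=6z\int_n^\infty\mathbb E\Big[\frac{\mathbf 1_{\{H_z<h\}}}{(h+\xi)^3}\,F\big(\mathbb D_z[\omega^{h+\xi}]\big)\Big]\,dh .$$
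The weight $h^3(h+\xi)^{-3}\mathbf 1_{\{H_z<h\}}$ is at most $1$ and tends to $1$ as $h\to\infty$. Also $6z\int_n^\infty h^{-3}dh=3z/n^2$. This proves the bound.

For the limit, fix $(\mathcal F,U)$ and $R>0$. By dominated convergence, it suffices to show that the ball of radius $R$ in $\mathbb D_z[\omega^a]$ converges in total variation to that of $\mathbb D_z[\omega^\infty]$ as $a\to\infty$.

Fix $c>|\beta_U|+4R$. For $c<a\le\infty$, let $w$ be the first spine point of $\omega^a$, starting from the root, with label $-c$. Let $\omega^a|_c$ be the part of $\omega^a$ on the root's side of $w$. After grafting, $w$ has label less than $-4R$.

By $(\ast)$, in a chain of cost less than $4R$ from the base point, no arc visits $w$. So no arc enters the part beyond $w$. Such chains determine the ball of radius $R$ and all distances within it. The ball is therefore a function of $(\mathcal F,U,\omega^a|_c)$, and this function is the same for all $a\in(c,\infty]$.

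It remains to check that $\omega^a|_c\to\omega^\infty|_c$ in total variation. By (II), until it hits $-c$ the spine label has drift at most $3/(a-c)$ in absolute value. By Girsanov's theorem, the stopped path converges in total variation to Brownian motion stopped at $-c$, on each bounded time interval. Brownian motion hits $-c$ in finite time, so the whole stopped path converges.

Given a stopped path of duration $\zeta$, the floor $-a$ suppresses a Poisson number of grafted trees. By (2), the mean of this number is at most $6\zeta/(a-c)^2$, which tends to $0$. ∎

## 6. Proof of Theorem 1

By Lemma 4(b), the intrinsic metric of $C_r$ extends continuously to a metric on $\overline{C_r}$, and $\mathcal C_r=X(\tau_\infty,o_r)$. The extension is unique by density.

Take $F(z,X)=f(z)F_0(X)$, with $f\ge0$ bounded and measurable and $F_0\ge0$ local. Multiply (5) by $2n^2$ and let $n\to\infty$.

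On the left, $2n^2\int_n^\infty(r+x)^{-3}dx\to1$. By Lemma 4, almost surely,
$$F\big(Z(\tau_x),X(\tau_x,o_r)\big)=F(Z_r,\mathcal C_r)$$
for almost every large $x$. So the left side tends to $\mathbb E[F(Z_r,\mathcal C_r)]$.

On the right, Lemma 5 shows that $2n^2\,\mathbb E[F(z,\mathbb D_z);H_z>n]$ is at most $6z\sup F$ and tends to $6z\,\mathbb E[F(z,\mathbb D_z^\infty)]$. Since $6\sqrt{3/8\pi}=\sqrt{27/2\pi}$, dominated convergence gives the right side of (1).

These test functions determine the joint law, so (1) holds for all measurable $F\ge0$. ∎

## 7. The spine definition of the infinite disk

In [11] the infinite disk is defined as $X(\tau)$ under the following laws $\Theta_z$, pointed at the bottom of the spine. Their existence now follows from Lemma 2.

**Corollary 6** (cf. [11, Props. 6 and 38]). *There is a unique family $(\Theta_z)_{z>0}$ of laws on infinite labelled trees such that:*

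- *scaling by $\lambda$ maps $\Theta_z$ to $\Theta_{\lambda^2z}$;*
- *for every $r>0$, $\Theta_z$ is a conditional law of $\tau_\infty$ given $Z_r=z$.*

*For every $z>0$, the pointed space $X(\tau)$ under $\Theta_z$ has the law of $\mathbb D_z^\infty$.*

*Proof.* Let $f$ be bounded and measurable with bounded support. Let $G$ be a bounded measurable function of a fixed length of spine, starting from the marked point, together with the trees grafted on it. For almost every large $x$, the product $f(Z)G$ takes the same value on $\tau_x$ and on $\tau_\infty$. So (4) gives
$$r^3\,\mathbb E\big[e^{3Z_r/2r^2}f(Z_r)\,G(\tau_\infty)\big]=\lim_{x\to\infty}x^3\,\mathbf P_x\big(f(Z)\,G\big), \tag{8}$$
where $x$ avoids a null set. Hence the measure
$$\mathbf Q=r^3e^{3Z/2r^2}\,\mathrm{Law}(\tau_\infty)$$
does not depend on $r$.

Scaling by $\lambda$ replaces $r$ by $\lambda r$ in the law of $\tau_\infty$, so it maps $\mathbf Q$ to $\lambda^{-3}\mathbf Q$. Let $\hat\tau$ be the tree scaled by $Z^{-1/2}$. Then, for every measurable set $A$,
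$$\mathbf Q(\hat\tau\in A,\ Z\le z)=z^{3/2}\,\mathbf Q(\hat\tau\in A,\ Z\le1).$$
So the image of $\mathbf Q$ under $(\hat\tau,Z)$ is a product measure. Weighting by a function of $Z$ preserves this. Thus $\hat\tau_\infty$ is independent of $Z_r$, and its law $\Theta_1$ does not depend on $r$.

Define $\Theta_z$ by scaling $\Theta_1$. This family has both required properties. It is unique, because those properties force $\Theta_1$ to be the law of $\hat\tau_\infty$. By Theorem 1, $X(\hat\tau_\infty)$ has the law of $\mathbb D_1^\infty$, and scaling gives every $z$. ∎

**Remark.** Formula (8) also recovers the description of $\Theta_z$ by conditioning given in [11]. Fix $x$ and let $r\to\infty$ in (4). The right side tends to $\mathbf P_x$. On the left, $\tau_x=\mathrm{pr}_{-x}(\omega^{r+x}|_x)$, which converges in total variation to $\mathrm{pr}_{-x}(\omega^\infty|_x)$ by the proof of Lemma 5.

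By Williams' time reversal [14], $\mathbf P_x$ is therefore the law of the spine tree over a three-dimensional Bessel process stopped at its last passage at $x$, pruned at $0$. By (8) and (1), $x^3\mathbf P_x$ converges to $\sqrt{27/2\pi}\int z^{1/2}\,\Theta_z\,dz$. In this sense $\Theta_z$ is the law of the infinite pruned Bessel tree conditioned on $Z=z$.

## References

1. C. Abraham, J.-F. Le Gall. Excursion theory for Brownian motion indexed by the Brownian tree. *J. Eur. Math. Soc.* 20 (2018).
2. R. Abraham, J.-F. Delmas, P. Hoscheit. A note on the Gromov–Hausdorff–Prokhorov distance between (locally) compact metric measure spaces. *Electron. J. Probab.* 18 (2013).
3. E. Baur, G. Miermont, G. Ray. Classification of scaling limits of uniform quadrangulations with a boundary. *Ann. Probab.* 47 (2019).
4. J. Bettinelli, G. Miermont. Compact Brownian surfaces I. Brownian disks. *Probab. Theory Related Fields* 167 (2017).
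5. N. Curien, J.-F. Le Gall. The hull process of the Brownian plane. *Probab. Theory Related Fields* 166 (2016).
6. J.-F. Le Gall. Bessel processes, the Brownian snake and super-Brownian motion. *Séminaire de Probabilités XLVII* (2015).
7. J.-F. Le Gall. Subordination of trees and the Brownian map. *Probab. Theory Related Fields* 171 (2018).
8. J.-F. Le Gall. Brownian disks and the Brownian snake. *Ann. Inst. H. Poincaré Probab. Statist.* 55 (2019).
9. J.-F. Le Gall. The Brownian disk viewed from a boundary point. *Ann. Inst. H. Poincaré Probab. Statist.* 58 (2022). Numbering as quoted in [11].
10. J.-F. Le Gall. Geodesic stars in random geometry. *Ann. Probab.* 50 (2022).
11. J.-F. Le Gall, A. Riera. Spine representations for non-compact models of random geometry. *Probab. Theory Related Fields* 181 (2021); arXiv:2006.12066.
12. J. Miller, Y. Tian. Quasisymmetric rigidity of the Brownian sphere. arXiv:2606.10973 (2026).
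13. A. Riera. Isoperimetric inequalities in the Brownian plane. *Ann. Probab.* 50 (2022).
14. D. Williams. Path decomposition and continuity of local time for one-dimensional diffusions, I. *Proc. London Math. Soc.* 28 (1974).
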